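\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\def\BB{{\mathbb B}}
\def\cH{{\mathcal H}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title[Characterization of symmetric domains]
{Characterization of bounded symmetric domains in Banach spaces by their automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Wong--Rosay theorem in arbitrary complex Banach spaces and manifolds, without separability. We then extend it from the Hilbert ball to every bounded symmetric domain and to the infinite dimensional Thullen domains. The unit balls of $c_0$ and $\ell^\infty$ are included, which answers a question of Kim and Ma. No compactness is needed for the scaling sequence: suitably normalized, it is a Cauchy sequence.
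\end{abstract}

\subjclass[2020]{Primary: 32M05; Secondary: 32M15, 46G20}

\maketitle

\section{Introduction}

This article proves a Wong--Rosay theorem in which the ambient space is arbitrary and the model need not be a Hilbert ball.

\begin{theorem}\label{T:main}
Let $\Omega$ be a domain in a complex Banach manifold $X$, and suppose that an automorphism orbit of $\Omega$ accumulates at $p\in\partial\Omega$.
\begin{itemize}
\item[(1)] If $p$ is a $C^2$ strongly pseudoconvex point, then $\Omega$ is biholomorphic to the unit ball of a Hilbert space. If $X$ is a Hilbert space, separable or not, this is the unit ball of $X$.
\item[(2)] Let $D$ be any bounded symmetric domain, realized as a unit ball, and let $\xi$ be an extreme point of $\overline D$. If $\Omega$ is a bounded domain in a Banach space and $(\Omega,p)$ is locally equivalent to $(D,\xi)$, then $\Omega$ is biholomorphic to $D$.
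\item[(3)] Let $\cH_1,\cH_2$ be non-zero Hilbert spaces, let $m>1$, and let
$$D=\{(w,z)\in\cH_1\oplus\cH_2 : \|w\|^2+\|z\|^{2m}<1\}.$$
If $(\Omega,p)$ is locally equivalent to $(D,\xi)$ at a weakly pseudoconvex point $\xi=(w_0,0)\in\partial D$, then $\Omega$ is biholomorphic to $D$.
\end{itemize}
\end{theorem}

The terms are defined in Section 2. The orbit may approach $p$ in any manner, tangentially or not.

Some symmetric domains, such as the ball of $c_0$, have no extreme points. The next theorem applies to all of them and needs no boundedness.

\begin{theorem}\label{T:slice}
Let the unit ball $D$ of a Banach space $E$ be symmetric. Let $\xi\in\partial D$ and $\lambda\in E^*$ satisfy $\|\lambda\|=\lambda(\xi)=1$, and let $\eta>0$. Let $\Omega$ be a complex Banach manifold, and let $F$ map an open set $W\subset\Omega$ biholomorphically onto the slice $\{z\in D:\re\lambda(z)>1-2\eta\}$, in such a way that $\{x\in W:\re\lambda(F(x))\ge1-\eta\}$ is closed in $\Omega$. If an automorphism orbit contains points $x_j\in W$ with $\re\lambda(F(x_j))\to1$, then $\Omega$ is biholomorphic to $D$.
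\end{theorem}

In $\mathbb C^n$, statement (1) goes back to Wong [WON] and Rosay [ROS]. Efimov [EFI] treated unbounded domains, and Gaussier, Kim and Krantz [GKK] treated domains in manifolds. The first infinite dimensional version, for bounded convex domains in a separable Hilbert space, is due to Kim and Krantz [KIK]. Byun, Gaussier and Kim [BGK] dispensed with boundedness, and Kim and Ma [KM1] with convexity; see also [KM2]. The theorem of Kim and Ma, which is (1) for separable Hilbert spaces and manifolds, is the closest earlier result and the strongest known to us.

For other models there are finite dimensional theorems: see [GRK], [BEP] and [KKM] for Thullen domains, and [KIP] for the bidisc. Our hypothesis of local equivalence with the model is of the kind used in [GRK] and [KKM]. Kim and Ma observed that infinite dimensional theorems for these models were missing. They asked in particular for a Wong--Rosay type characterization of the ball of $c_0$ or of $\ell^\infty$ ([KM1], Problem 6.2). Corollary \ref{C:seq} gives both. We claim no novelty in finite dimensions.

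The proofs in [KIK], [BGK] and [KM1] start from a weak normal family theorem, which needs separability and reflexivity. We replace it by two convergence theorems. The first says that a scaling sequence modelled on unit balls, normalized as by Frankel [FRA], is a Cauchy sequence. It identifies $\Omega$ with the ball of a space almost isometric to the model space. Since almost isometric Banach spaces need not be isometric, more is required. The second theorem constructs an exact equivalence by reflecting the local one repeatedly along a geodesic ray.

After fixing terminology, we prove the localization estimates in Section 3 and construct the scaling maps in Section 4. Section 5 contains the convergence theorems and the proofs of Theorems \ref{T:main} and \ref{T:slice}.

\section{Terminology}

Manifolds are connected, modelled on complex Banach spaces, and regular Hausdorff, so that small closed coordinate balls are closed. Derivatives are Fr\'echet derivatives. We write $\Delta$ for the unit disc and $\BB_E$ for the open unit ball of $E$. A \emph{disc} in $M$ is a holomorphic map $\Delta\to M$.

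An orbit \emph{accumulates} at $p$ if $\varphi_j(q)\to p$ for some $q\in\Omega$ and $\varphi_j\in\Aut(\Omega)$. The point $p$ is $C^2$ \emph{strongly pseudoconvex} if, in a coordinate neighborhood of $p$, we have $\Omega=\{\rho<0\}$ with $\rho$ of class $C^2$ and $d\rho(p)\ne0$, and if for some $c>0$ the Levi form satisfies $\partial\bar\partial\rho(p;v,v)\ge c\|v\|^2$ whenever $\partial\rho(p;v)=0$. The pairs $(\Omega,p)$ and $(D,\xi)$ are \emph{locally equivalent} if there is a biholomorphic map $\Phi:U\to V$ between neighborhoods of $p$ and $\xi$ with $\Phi(p)=\xi$ and $\Phi(\Omega\cap U)=D\cap V$.

Let $d_M$ be the Kobayashi pseudodistance, defined by chains of discs. Let $K_M(x,R)$ be its open balls, and let $k_M$ be the infinitesimal pseudometric. On a unit ball $\BB$, the Schwarz lemma gives $d_\BB(0,z)=\artanh\|z\|$ and $\|z-w\|\le2d_\BB(z,w)$, as well as
\begin{equation}\label{eq:lip}
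d_{t\BB}(z,w)\le\frac{\|z-w\|}{t-r}\qquad(z,w\in r\BB,\ r<t).
\end{equation}
In particular $d_\BB$ is complete.

An \emph{$R$-equivalence} $(M,x)\to(N,y)$ is a biholomorphic map from an open set containing $K_M(x,R)$ onto an open set containing $K_N(y,R)$ that sends $x$ to $y$. We call $R$ its \emph{radius}. An $R$-equivalence $(M,x)\to(\BB_E,0)$ is an \emph{$R$-chart at $x$ modelled on $E$}. This notion is close to those behind Fridman's invariant [FRI] and the squeezing function, which is studied in infinite dimensions in [CKK].

We say that $M$ is \emph{centered} at $x$ if some biholomorphic map $\tau$ of $M$ onto a unit ball sends $x$ to $0$. The \emph{symmetry} at $x$ is then $s_x=\tau^{-1}\circ(-\tau)$. By Cartan's uniqueness theorem it does not depend on $\tau$.

By Kaup's theorem [KAU], the bounded symmetric domains are, up to biholomorphic equivalence, the unit balls of JB$^*$-triples. Hilbert spaces and $C^*$-algebras, among them $c_0$ and $\ell^\infty$, are JB$^*$-triples. We use only the following facts about the ball $D$ of a JB$^*$-triple $E$; see [KAU], [KU2] and [CHU].
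\begin{itemize}
\item[(J1)] For $a\in E$, the even vector field $z\mapsto a-\{z,a,z\}$ generates a one-parameter group $g_a^t$ in $\Aut(D)$. One has $\|g_a^t(0)\|=\tanh(t\|a\|)$ for $t\ge0$, and $a\mapsto g_a^1(0)$ maps $E$ onto $D$.
\item[(J2)] If $\xi$ is an extreme point of $\overline D$ and $0\le t<1$, there is $g\in\Aut(D)$ with $g(0)=t\xi$ and $dg(0)=(1-t^2)^{1/2}P_1+(1-t^2)P_2$. Here $P_1,P_2$ are the Peirce projections of $\xi$, which have norm at most $1$.
\end{itemize}
By (J1), $D$ is homogeneous and hence centered at every point. We also have:
\begin{itemize}
\item[(J3)] For $z,w\in D$ there is $b\in D$ with $s_b(z)=w$ and $d_D(z,b)=\frac12d_D(z,w)$.
\end{itemize}
Indeed, we may assume $z=0$ and $w=g_a^1(0)$. Put $b=g_a^{1/2}(0)$. Since $-I$ conjugates $g_a^t$ to $g_a^{-t}$, we get $s_b=g_a^1\circ(-I)$.

\section{Localization}

We need localization with a rate. The first lemma is a variant of Lemma 5.1 of [KM1].

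\begin{lemma}\label{L:chain}
Let $W\subset M$ be open, let $h:W\to N$ be holomorphic, and let $x\in W$, $a>0$, $0<s\le1$. Suppose that $f(s\Delta)\subset W$ for every disc $f$ in $M$ whose center $y=f(0)$ satisfies
\begin{equation}\label{eq:center}
y\in W,\qquad d_M(x,y)<a,\qquad d_N(h(x),h(y))<a/s.
\end{equation}
Then $K_M(x,a)\subset W$, and $d_N(h(x),h(y))\le d_M(x,y)/s$ for all $y\in K_M(x,a)$.
\end{lemma}

\begin{proof}
Let $d_M(x,y)<\ell<a$, and join $x$ to $y$ by a chain of length less than $\ell$. Subdividing it finely, we get points $x=x_0,\dots,x_n=y$ and discs $f_i$ with $f_i(0)=x_{i-1}$ and $f_i(t_i)=x_i$, where $0\le t_i<s$ and
$$\sum\artanh t_i<\ell,\qquad\sum\artanh(t_i/s)<\ell/s.$$
If $x_{i-1}$ satisfies \eqref{eq:center}, then $x_i\in W$ and $d_N(h(x_{i-1}),h(x_i))\le\artanh(t_i/s)$. By induction every $x_i$ satisfies \eqref{eq:center}, and $d_N(h(x),h(y))<\ell/s$.
\end{proof}

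The patching of subharmonic functions in the next proof is Sibony's method [SIB].

\begin{lemma}\label{L:peak}
Let $h$ be a bounded holomorphic function with $\re h>0$ on an open set $W\subset M$. Suppose that $Z=\{x\in W:\re h(x)\le\eta\}$ is closed in $M$ for some $\eta>0$. Then there is $s\in(0,1]$ with the following property. If $x\in W$, $R>0$ and $e^{2R/s}\re h(x)\le\eta/4$, then $K_M(x,R)\subset W$, and $\re h\le e^{2R/s}\re h(x)$ on $K_M(x,R)$.
\end{lemma}

\begin{proof}
Let $|h|\le C$. Choose $A>0$ large and then $b\in\mathbb R$ so that
$$\log(2C)-A\eta<b<\log(\eta/4)-A\eta/2.$$
Let $f$ be a disc with $f(0)\in W$ and $\re h(f(0))<\eta/4$. On $O=f^{-1}(W)$ put $H=h\circ f$ and $v=\log|H-H(0)|-A\re H$. Then $v>b$ where $\re H=\eta/2$, and $v<b$ where $\re H\ge\eta$.

Define $u=v$ on $O\cap\{\re H\le\eta/2\}$, $u=\max(v,b)$ on the rest of $O$, and $u=b$ off $O$. The function $u$ is subharmonic on $O$ and constant off the closed set $f^{-1}(Z)\subset O$. So it is subharmonic on $\Delta$, the constant $-\infty$ being allowed. It is at most $C'=\max(\log(2C),b)$, and $u(\zeta)\le\log|\zeta|+O(1)$ near $0$. The maximum principle gives $u(\zeta)\le C'+\log|\zeta|$. For $s=e^{b-C'}$ we thus have $u<b$ on $s\Delta$, and so $f(s\Delta)\subset W$.

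In the right half-plane $N$ one has $\re\zeta'\le e^{2d_N(\zeta,\zeta')}\re\zeta$. The assertion now follows from Lemma \ref{L:chain} with $a=R$.
\end{proof}

At an extreme point, the following estimate takes the place of a peak function.

\begin{lemma}\label{L:extreme}
Let $D$ be the ball of a JB$^*$-triple and $\xi$ an extreme point of $\overline D$. Then
$$\|w-\xi\|\le10\,e^{2d_D(z,w)}\|z-\xi\|^{1/2}\qquad(z,w\in D).$$
\end{lemma}

\begin{proof}
Let $\delta=\|z-\xi\|\le2$ and $r=\tanh d_D(z,w)$. By homogeneity there is a disc $f$ in $D$ with $f(0)=z$ and $f(r)=w$. For each functional $\ell$ of norm one, the Schwarz--Pick lemma gives
$$|\ell(w)-\ell(z)|\le\frac{2(1-|\ell(z)|)}{1-r}.$$
Hence $v=\frac12(1-r)(w-z)$ satisfies $z+\zeta v\in D$ for $\zeta\in\Delta$. With $t=1/(1+\delta)$, it follows that $\zeta\mapsto t\xi+t\zeta v$ is a disc in $D$. Compose it with the inverse of the map $g$ of (J2). The Schwarz lemma yields $t\|v\|\le\|dg(0)\|\le2(1-t^2)^{1/2}$, so that
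$$\|v\|\le2(2\delta+\delta^2)^{1/2}\le4\delta^{1/2}.$$
It remains to note that $1/(1-r)\le e^{2d_D(z,w)}$ and $\delta\le2\delta^{1/2}$.
\end{proof}

\begin{proposition}\label{P:loc}
Consider either of the following situations.
\begin{itemize}
\item[(A)] $D$ is the unit ball of any Banach space, $\Omega$, $W$, $F$, $\lambda$ are as in Theorem \ref{T:slice}, and $\mu(z)=1-\re\lambda(z)$.
\item[(B)] $\Omega$, $D$, $\xi$ are as in Theorem \ref{T:main}(2), $F$ is the restriction of the local equivalence $\Phi$ to $W=\Omega\cap U$, and $\mu(z)=\|z-\xi\|$.
\end{itemize}
Then there are $c,C>0$ such that, whenever $z\in D$ and
$$R(z):=c\log(1/\mu(z))-C>0,$$
we have $z\in F(W)$ and $F$ is an $R(z)$-equivalence $(\Omega,F^{-1}(z))\to(D,z)$.
\end{proposition}

\begin{proof}
In case (A), we have $\mu\le e^{2R}\mu(z)$ on $K_D(z,R)$, which gives the required inclusion in $D$. Lemma \ref{L:peak} with $h=1-\lambda\circ F$ gives the inclusion in $\Omega$.

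In case (B), $\Omega$ is bounded. By the Schwarz lemma there are $s\in(0,1]$ and a neighborhood $U'\subset U$ of $p$ such that $f(s\Delta)\subset W$ for every disc $f$ in $\Omega$ with $f(0)\in U'$. Let $\Phi(U')$ contain the ball of radius $\eta$ about $\xi$. If $10e^{2R/s}\mu(z)^{1/2}<\eta$, then $K_D(z,R/s)\subset F(\Omega\cap U')$ by Lemma \ref{L:extreme}. Lemma \ref{L:chain} with $h=F$ then gives $K_\Omega(F^{-1}(z),R)\subset W$.
\end{proof}

\section{Scaling Maps}

\subsection{Rules for equivalences}
Inverses of $R$-equivalences are $R$-equivalences, and so are their compositions with global biholomorphic maps. We record four more rules.

\begin{lemma}\label{L:rules}
Let $F:(M,x)\to(N,y)$ be an $R$-equivalence.
\begin{itemize}
\item[(a)] If $d_M(x,u)<a<R$, then $d_N(y,F(u))\le d_M(x,u)/\tanh(R-a)$. In particular $d_N(y,F(u))\le2d_M(x,u)$ if $d_M(x,u)<R-1$.
\item[(b)] If $d_M(x,u)\le a$ and $R>2a+1$, then $F$ is an $(R-2a)$-equivalence $(M,u)\to(N,F(u))$.
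\item[(c)] If $R\ge2$, the composition of $F$ with an $R$-equivalence $(N,y)\to(P,z)$ is an $R/2$-equivalence.
\item[(d)] If $F$ is an $R$-chart and $t=\tanh R$, then
$$t\,k_M(x,v)\le\|dF(x)v\|\le t^{-1}k_M(x,v).$$
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is Lemma \ref{L:chain} with $s=\tanh(R-a)$. Parts (b) and (c) follow from (a), applied to the maps and their inverses. For (d), every disc $f$ with $f(0)=x$ maps $t\Delta$ into $K_M(x,R)$, so the Schwarz lemma gives the upper bound. The discs $\zeta\mapsto F^{-1}(t\zeta w)$ with $\|w\|=1$ give the lower bound.
\end{proof}

\subsection{Scaling at a strongly pseudoconvex point}
The following is a form of Pinchuk's scaling [PIN] that uses no basis.

\begin{proposition}\label{P:spc}
Let $p$ be a $C^2$ strongly pseudoconvex boundary point of $\Omega$, and let $x_j\in\Omega$ tend to $p$. Then the coordinate space at $p$ is isomorphic to a Hilbert space $\cH$. For every $R>0$ and all large $j$, the domain $\Omega$ has an $R$-chart at $x_j$ modelled on $\cH$.
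\end{proposition}

\begin{proof}
Take coordinates with $p=0$. After replacing $\rho$ by $\rho+A\rho^2$ with $A$ large, the Levi form at $0$ is bounded below by $c\|v\|^2$ on the whole space. Its square root is then an equivalent Hilbert norm, which we adopt. Write $\partial\rho(x;v)=\langle v,a(x)\rangle$. By Taylor's formula there is a continuous complex quadratic form $Q$ with
\begin{equation}\label{eq:taylor}
\rho(x+v)=\rho(x)+2\re\big(\langle v,a(x)\rangle+Q(v)\big)+\|v\|^2+o(\|v\|^2)
\end{equation}
as $(x,v)\to(0,0)$. Taking $x=0$, we see that $h(v)=-\langle v,a(0)\rangle-Q(v)$ satisfies $\re h(v)>\|v\|^2/4$ on $\Omega$ near $0$. So Lemma \ref{L:peak} applies, and the balls $K_\Omega(x_j,R)$ shrink to $p$.

Put $a_j=a(x_j)$ and $\delta_j=-\rho(x_j)$. Then $a_j\to a(0)\neq0$ and $\delta_j\to0$. By the inverse function theorem,
$$u=G_j(x_j+v)=v+Q(v)a_j/\|a_j\|^2$$
is a holomorphic coordinate on a ball $\|u\|<r_0$, with $r_0$ independent of large $j$. We have $\langle u,a_j\rangle=\langle v,a_j\rangle+Q(v)$ and $\|u\|^2=\|v\|^2+O(\|v\|^3)$ uniformly. Choose $0<\epsilon<1/2$ with $4\epsilon\sinh^2R<1$, and set
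$$\beta_j(u)=-\delta_j+2\re\langle u,a_j\rangle+(1-\epsilon)\|u\|^2.$$
By \eqref{eq:taylor} there is $r>0$ such that, for large $j$,
$$\beta_j(u)\le\rho\le\beta_j(u)+2\epsilon\|u\|^2\qquad(\|u\|<r).$$
Thus $G_j$ embeds $\Omega_j=\Omega\cap\{\|u\|<r\}$ in the round ball $B_j=\{\beta_j<0\}$. Moreover $\Omega_j\supset K_\Omega(x_j,R)$ for large $j$.

The formula for the M\"obius maps of $\BB=\BB_\cH$ gives
$$\|z-w\|^2\le(1-\|z\|^2)\sinh^2d_\BB(z,w).$$
Transfer this to $B_j$ and use it with the two points in either order. For $u\in K_{B_j}(0,R)$ we obtain
$$\|u\|^2\le2\sinh^2R\cdot\min(\delta_j,|\beta_j(u)|).$$
For large $j$ it follows that $\|u\|<r$ and $\rho\le(1-4\epsilon\sinh^2R)\beta_j(u)<0$. Hence $G_j(\Omega_j)\supset K_{B_j}(0,R)$. Composing $G_j$ with a biholomorphic map $(B_j,0)\to(\BB,0)$ gives the chart.
\end{proof}

\section{Strong Convergence without Compactness}

\subsection{Convergence of the scaling sequence}
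We begin with a weak form of Harris's continuous Schwarz lemma [HAR]. We include a short proof based on Cartan's iteration argument.

\begin{lemma}\label{L:cartan}
For $0<r<1$ there is $\alpha=\alpha(r)\in(0,1]$ with the following property. If $\BB$ is any unit ball and $g:\BB\to\BB$ is holomorphic with $g(0)=0$ and $\|dg(0)-I\|\le\delta$, then $\|g(z)-z\|\le2\delta^\alpha$ on $r\BB$.
\end{lemma}

\begin{proof}
We may assume $0<\delta\le1$ and $r>1/32$. Let $n=\lfloor1/\delta\rfloor$, and let $A=\frac1n\sum_{k=0}^{n-1}g^k$ be the average of the iterates. Since $\|dg(0)^k-I\|\le k\delta$, we have $\|dA(0)-I\|\le1/2$. The Schwarz lemma gives $\|A(z)-dA(0)z\|\le2\|z\|^2$. So $\|dA(z)-dA(0)\|\le8\|z\|$ for $\|z\|<1/2$, by the Cauchy estimates.

Therefore $\|z-w\|\le4\|A(z)-A(w)\|$ on the closed ball of radius $1/32$. This ball is invariant under $g$, and on it
$$\|g(z)-z\|\le4\|A(g(z))-A(z)\|=\frac4n\|g^n(z)-z\|\le\frac1{4n}\le2\delta.$$
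The three circles theorem on each complex line through $0$ gives the claim, with $\alpha=\log r/\log(1/32)$.
\end{proof}

\begin{theorem}\label{T:conv}
Suppose that $M$ has $R_j$-charts $\sigma_j$ at $q$, modelled on arbitrary Banach spaces $E_j$, with $R_j\to\infty$. Then $k_M(q,\cdot)$ is a complete norm on $T=T_qM$. For this norm, the maps $L_j=d\sigma_j(q)$ satisfy
$$\|L_j\|,\ \|L_j^{-1}\|\le1/\tanh R_j.$$
The sequence $L_j^{-1}\circ\sigma_j$ converges, uniformly on Kobayashi balls, to a biholomorphic map of $M$ onto $\BB_T$. In particular, $M$ is centered at $q$.
\end{theorem}

\begin{proof}
Let $t_j=\tanh R_j$. By Lemma \ref{L:rules}(d), $k_M(q,\cdot)$ is the pointwise limit of the norms $\|L_j\cdot\|$ and is comparable to each of them. This proves the first two assertions. Write $\BB=\BB_T$ and define
$$\tau_j=t_jL_j^{-1}\circ\sigma_j,\qquad\psi_j(z)=\sigma_j^{-1}(t_j^3L_jz)\quad(z\in\BB).$$
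The map $\tau_j$ takes values in $\BB$, and $\tau_j\circ\psi_j=t_j^4I$. Since $\sigma_j^{-1}$ is defined on $t_j\BB_{E_j}$, we have $d_M(q,\psi_j(z))\le\artanh(t_j\|z\|)<R_j$. So if $R_k\ge R_j$, then $\tau_k\circ\psi_j$ is a self-map of $\BB$ that fixes $0$ with derivative $t_kt_j^3I$. By Lemma \ref{L:cartan},
\begin{equation}\label{eq:cauchy}
\|\tau_k(\psi_j(z))-z\|\le2(1-t_j^4)^{\alpha(r)}\qquad(z\in r\BB,\ R_k\ge R_j).
\end{equation}

Fix $a>0$ and let $r=\tanh(a+1)$. By Lemma \ref{L:rules}(a), for large $j$ and every $y\in K_M(q,a)$ the point $z=t_j^{-4}\tau_j(y)$ lies in $r\BB$. Since $y=\psi_j(z)$, we have $K_M(q,a)\subset\psi_j(r\BB)$, and \eqref{eq:cauchy} gives
$$\|\tau_k(y)-\tau_j(y)\|\le2(1-t_j^4)^{\alpha(r)}+(1-t_j^4).$$
So $\tau_j$ is uniformly Cauchy on $K_M(q,a)$, where its limit has norm at most $r$. We obtain a holomorphic map $\tau:M\to\BB$, which is also the limit of $L_j^{-1}\circ\sigma_j$.

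We finish as in Lemma 5.4 of [KM1]. By \eqref{eq:cauchy} and the Cauchy estimates, $\tau\circ\psi_j\to I$ and $d(\tau\circ\psi_j)\to I$ uniformly on every $r\BB$ with $r<1$. For large $j$, the map $\tau\circ\psi_j$ is therefore injective with invertible derivative on $r\BB$. Hence $\tau$ is injective with invertible derivative on each $K_M(q,a)$, and so on $M$. If $\|w\|<r<1$ and $j$ is large, then $z\mapsto w+z-\tau(\psi_j(z))$ is a strict contraction of $r\overline\BB$ into itself. Its fixed point shows that $w\in\tau(M)$.
\end{proof}

\subsection{Correction by symmetries}
An equivalence of large radius commutes with symmetries up to an exponentially small error.

\begin{lemma}\label{L:sym}
For $a>0$ there are positive constants $C_a,\gamma_a,R_a$ with the following property. Let $M$ and $N$ be centered at $x$ and $y$, and let $F:(M,x)\to(N,y)$ be an $R$-equivalence with $R\ge R_a$. Then
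$$d_N\big(F(s_x(v)),s_y(F(v))\big)\le C_ae^{-\gamma_aR}\qquad(v\in K_M(x,a)).$$
\end{lemma}

\begin{proof}
We may assume that $M=\BB$ and $N$ are unit balls and that $x$ and $y$ are their origins. Let $t=\tanh R$ and $r=\tanh(a+1)$. Take $R$ so large that $\tanh a\le t^2r$ and $t\ge(1+r)/2$. The Schwarz lemma gives $\|F(u)\|\le\|u\|/t$ on $t\BB$. Hence
$$g(u)=-F^{-1}(-F(t^2u))$$
is a self-map of $\BB$ with $g(0)=0$ and $dg(0)=t^2I$.

Let $\|v\|<\tanh a$, and put $u=v/t^2\in r\BB$ and $v'=-g(u)\in r\BB$. Then $F(v')=-F(v)$, and Lemma \ref{L:cartan} gives
$$\|v+v'\|\le\|v-u\|+\|u-g(u)\|\le3(1-t^2)^{\alpha(r)}.$$
By \eqref{eq:lip},
$$d_N(F(-v),-F(v))\le d_{t\BB}(-v,v')\le\frac{6(1-t^2)^{\alpha(r)}}{1-r}.$$
Finally, $1-t^2\le4e^{-2R}$.
\end{proof}

\begin{theorem}\label{T:exact}
Let $D$ be the ball of a JB$^*$-triple, and let $M$ be centered at each of its points. Let $z_n\in D$ satisfy $d_D(z_n,z_{n+1})\le1$. Suppose that a single map $G$ is an $R_n$-equivalence $(D,z_n)\to(M,G(z_n))$ for every $n$, where $\liminf R_n/n>0$. Then $M$ is biholomorphic to $D$.
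\end{theorem}

\begin{proof}
Discarding finitely many terms, we assume $R_n>2$ for all $n\ge0$. By (J3), choose $b_n$ with $s_{b_n}(z_n)=z_{n+1}$ and $d_D(z_n,b_n)\le1/2$. Put $c_n=G(b_n)$. By Lemma \ref{L:rules}, $d_M(G(z_n),c_n)\le1$ and $G$ is an $(R_n-1)$-equivalence $(D,b_n)\to(M,c_n)$.

Define $A_n\in\Aut(D)$ and $B_n\in\Aut(M)$ by
$$A_0=\mathrm{id},\quad A_{n+1}=s_{b_n}\circ A_n,\qquad B_0=\mathrm{id},\quad B_{n+1}=B_n\circ s_{c_n}.$$
Then $A_n(z_0)=z_n$. So $G_n=B_n\circ G\circ A_n$ is an $R_n$-equivalence $(D,z_0)\to(M,y_n)$, where $y_n=B_n(G(z_n))$.

Fix $a>0$. If $z\in K_D(z_0,a)$, then $u=A_n(z)$ lies in $K_D(b_n,a+1)$. The maps $B_n$ and $s_{c_n}$ are isometries and $s_{c_n}$ is an involution. Hence Lemma \ref{L:sym} gives, for large $n$,
\begin{align*}
d_M(G_{n+1}(z),G_n(z))&=d_M\big(G(s_{b_n}(u)),s_{c_n}(G(u))\big)\\
&\le C_{a+1}e^{-\gamma_{a+1}(R_n-1)}.
\end{align*}
These bounds are summable. Since $M$ is biholomorphic to a unit ball, $G_n$ converges uniformly on Kobayashi balls to a holomorphic map $G_\infty:D\to M$. In particular $y_n\to y:=G_\infty(z_0)$.

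If $x\in K_M(y,a)$ and $n$ is large, then $u=B_n^{-1}(x)$ lies in $K_M(c_n,a+2)$, and
$$d_D(G_{n+1}^{-1}(x),G_n^{-1}(x))=d_D\big(G^{-1}(s_{c_n}(u)),s_{b_n}(G^{-1}(u))\big).$$
Lemma \ref{L:sym}, applied to $G^{-1}$, again gives a summable bound. So $G_n^{-1}$ converges uniformly on Kobayashi balls to a holomorphic map $M\to D$. Passing to the limit in $G_n^{-1}\circ G_n=\mathrm{id}$ and $G_n\circ G_n^{-1}=\mathrm{id}$ shows that this map is the inverse of $G_\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}(1)}
Let $x_j=\varphi_j(q)\to p$, and compose the charts of Proposition \ref{P:spc} with $\varphi_j$. This gives charts at $q$ of arbitrarily large radius, modelled on $\cH$. By Theorem \ref{T:conv}, $\Omega$ is biholomorphic to $\BB_T$, where the norm of $T$ is a pointwise limit of Hilbert norms. It satisfies the parallelogram law, so $T$ is a Hilbert space. If $X$ is a Hilbert space, then $T$ is isomorphic to $X$, and hence isometric to it. \qed

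\subsection{Proof of Theorems \ref{T:main}(2) and \ref{T:slice}}
In both cases Proposition \ref{P:loc} applies, and there are orbit points $x_j=\varphi_j(q)$ with $\mu(F(x_j))\to0$. Thus the maps $\sigma_j=F\circ\varphi_j$ are equivalences $(\Omega,q)\to(D,\sigma_j(q))$ with radii tending to infinity. By Lemma \ref{L:rules}(b), the same holds with any fixed $x\in\Omega$ in place of $q$. Since $D$ is homogeneous, $\Omega$ has charts of arbitrarily large radius at $x$. By Theorem \ref{T:conv}, $\Omega$ is centered at each of its points.

Now let $z_n=(\tanh n)\xi$. Then $d_D(z_n,z_{n+1})\le1$ and $\mu(z_n)=1-\tanh n\le2e^{-2n}$. Hence $\liminf R(z_n)/n>0$. Theorem \ref{T:exact}, applied to $G=F^{-1}$ and a tail of this sequence, shows that $\Omega$ is biholomorphic to $D$. \qed

\subsection{Proof of Theorem \ref{T:main}(3)}
Here $D$ is the unit ball of a norm on $E=\cH_1\oplus\cH_2$. This is not a Hilbert norm, since $\{s^2+|t|^{2m}<1\}$ is not an ellipse. Let $\Sigma=D\cap\cH_1$, and fix a unit vector $v\in\cH_2$. If $\phi_a$ is the M\"obius map of $\BB_{\cH_1}$ exchanging $a$ and $0$, and $U$ is unitary on $\cH_2$, then
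$$(w,z)\mapsto\Big(\phi_a(w),\Big(\frac{\sqrt{1-\|a\|^2}}{1-\langle w,a\rangle}\Big)^{1/m}Uz\Big)$$
is an automorphism of $D$ preserving $\Sigma$. These maps move any point of $\Sigma$ to $0$, and any point of $D$ to some $(0,tv)$ with $0\le t<1$.

We shall use one observation twice. Suppose that $M$ has charts $\sigma_j$ at $y_j$, modelled on $E$, with radii tending to infinity, and that $y_j\to y\in M$. Then $M$ has such charts at $y$. Indeed, $\sigma_j(y)\to0$ by Lemma \ref{L:rules}(a), so the maps $(\sigma_j-\sigma_j(y))/(1+\|\sigma_j(y)\|)$ will do.

\medskip
\noindent\emph{Step 1. For each $\epsilon>0$ there is $S(\epsilon)$ such that $d_D(y,\Sigma)<\epsilon$ whenever $D$ has an $S(\epsilon)$-chart at $y$ modelled on $E$.}

Otherwise $D$ has charts modelled on $E$, with radii tending to infinity, at points $(0,t_jv)$ with $t_j\to t\in(0,1]$.

Suppose that $t=1$. The point $(0,v)$ is strongly pseudoconvex. So Proposition \ref{P:spc} provides charts at the same points that are modelled on a Hilbert space, again with radii tending to infinity. Comparing derivatives by Lemma \ref{L:rules}(d), we find that $E$ satisfies the parallelogram law, which is false. The same argument shows that $D$ is not homogeneous.

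Suppose that $t<1$. By the observation and Theorem \ref{T:conv}, some biholomorphic map $\tau$ of $D$ onto a unit ball sends $(0,tv)$ to $0$. Kaup and Upmeier [KU1] proved that in any unit ball $D$ the automorphism orbit of $0$ is $D\cap V$ for a closed complex subspace $V$. Here $V$ contains $\cH_1$, is invariant under the unitary group of $\cH_2$, and is not $E$. So $V=\cH_1$. The map $\zeta\mapsto\tau^{-1}(\zeta\tau(0))$ is holomorphic near $\overline\Delta$ and sends the unit circle into the orbit of $0$, hence into $\cH_1$. Its center $(0,tv)$ then lies in $\cH_1$ too, a contradiction.

\medskip
\noindent\emph{Step 2. At some point, $\Omega$ has charts of arbitrarily large radius modelled on $E$.}

The slices of $D$ defined by $\lambda(w,z)=\langle w,w_0\rangle$ shrink to $\xi$. Hence Proposition \ref{P:loc}(A) applies to a restriction $F$ of the local equivalence. As before, for every fixed $y\in\Omega$ the maps $\sigma_j=F\circ\varphi_j$ are equivalences $(\Omega,y)\to(D,\sigma_j(y))$ with radii tending to infinity.

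Put $S_n=2\max(S(2^{-n}),n+5)$. We construct points $y_n$, $n\ge1$, such that $\Omega$ has an $S_n$-chart at $y_n$ modelled on $E$ and $d_\Omega(y_n,y_{n+1})<2^{1-n}$. Start with $y_1=F^{-1}(t\xi)$ for $t$ close to $1$. Given $y_n$, Lemma \ref{L:rules}(c) shows that for large $j$ the domain $D$ has an $S_n/2$-chart at $\sigma_j(y_n)$ modelled on $E$. By Step 1 there is $b_j\in\Sigma$ with $d_D(\sigma_j(y_n),b_j)<2^{-n}$. Since $b_j$ lies in the orbit of $0$, parts (a) and (b) of Lemma \ref{L:rules} show that $y_{n+1}=\sigma_j^{-1}(b_j)$ has the required properties when $j$ is large enough.

All the $y_n$ lie in $K_\Omega(y_1,2)$, and the chart at $y_1$ has radius at least $12$. By Lemma \ref{L:rules}(a) and (b), it sends the $y_n$ to a Cauchy sequence in $K_D(0,4)$. Hence $y_n$ converges in $\Omega$, and the observation applies.

\medskip
\noindent\emph{Step 3. $\Omega$ is biholomorphic to $D$.}

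By Theorem \ref{T:conv}, $\Omega$ is biholomorphic to $\BB_T$, and there are isomorphisms $L_j:T\to E$ with $\|L_j\|,\|L_j^{-1}\|\to1$. We must show that $T$ is isometric to $E$.

We claim that if $A_j$ are invertible operators on $E$ with $\|A_j\|,\|A_j^{-1}\|\to1$, then the distance from $A_j$ to the group of surjective isometries tends to $0$. Along any free ultrafilter, the $A_j$ induce a surjective isometry of the ultrapower of $E$. The ball of this ultrapower is the Thullen domain built from the ultrapowers $\widetilde\cH_1$ and $\widetilde\cH_2$. The isometry preserves the set of boundary points where the Levi form degenerates, which is the unit sphere of $\widetilde\cH_1$. It therefore also preserves $\widetilde\cH_2$, the common kernel of the supporting functionals at those points.

So along the ultrafilter the off-diagonal blocks of $A_j$ tend to $0$ in norm. The diagonal blocks are then invertible, and their norms and those of their inverses tend to $1$. By polar decomposition, their distance to the unitary operators tends to $0$. This proves the claim.

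Passing to a subsequence, we find surjective isometries $U_j$ of $E$ with $\|L_{j+1}L_j^{-1}-U_j\|\le2^{-j}$. The operators $U_1^{-1}\cdots U_{j-1}^{-1}L_j$ form a Cauchy sequence and have uniformly bounded inverses. Their limit is an isometry of $T$ onto $E$. \qed

\section{Concluding Remarks}

We can now answer the question of Kim and Ma.

\begin{corollary}\label{C:seq}
\textup{(a)} Let $\Omega$ be a bounded domain in a Banach space with an orbit accumulating at $p\in\partial\Omega$. Suppose that $\Omega=\{\sup_n|f_n|<1\}$ near $p$, where $f=(f_n)$ is a holomorphic map into $\ell^\infty$, $df(p)$ is invertible, and $|f_n(p)|=1$ for all $n$. Then $\Omega$ is biholomorphic to the unit ball of $\ell^\infty$.

\textup{(b)} Let $\Omega$ be a domain in $c_0$, bounded or not, which agrees with the unit ball on $\{z:|z_i-1|<\epsilon\text{ for }i\le k\}$ for some $k\ge1$ and $\epsilon>0$. If the first $k$ coordinates tend to $1$ along a sequence in an automorphism orbit, then $\Omega$ is biholomorphic to the unit ball of $c_0$.
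\end{corollary}

\begin{proof}
In (a), $f(p)$ is an extreme point and $f$ restricts to a local equivalence, so Theorem \ref{T:main}(2) applies. In (b), use Theorem \ref{T:slice} with $\lambda(z)=(z_1+\dots+z_k)/k$, with $F$ the identity, and with $4k\eta<\epsilon^2$.
\end{proof}

Each of the two balls satisfies the corresponding hypothesis, so these statements are characterizations up to biholomorphic equivalence. The hypothesis in (b) concerns a whole face of the ball. It cannot be confined to a neighborhood of one point, whichever point is chosen.

\begin{example}
Let $\xi$ be any boundary point of the ball $\BB$ of $c_0$. Choose $n$ with $|\xi_n|<1/4$, and let $\Omega=\{z\in\BB:z_n\ne1/2\}$. Then $\Omega$ agrees with $\BB$ near $\xi$. M\"obius maps in the finitely many coordinates where $|\xi_i|=1$ produce an orbit accumulating at $\xi$. Yet $\Omega$ is not simply connected. This also shows that extremality cannot be omitted from Theorem \ref{T:main}(2).
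\end{example}

If $\xi$ is strongly exposed, the slices of an exposing functional shrink to $\xi$. Theorem \ref{T:slice} then shows that boundedness is unnecessary in Theorem \ref{T:main}(2). The extreme points of the ball of $\ell^\infty$ are not strongly exposed, and we leave the following question open.

\begin{problem}
Does Theorem \ref{T:main}(2) hold for unbounded $\Omega$ when $D$ is the unit ball of $\ell^\infty$?
\end{problem}

\end{document}
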